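# Ternary quadratic bundles and rank 4 algebras: a proof by rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkata Balaji proved that, over any scheme, line-bundle-valued ternary quadratic forms are classified up to twist by their even Clifford algebras. Every algebra that is locally such a Clifford algebra occurs, and semiregular forms correspond to Azumaya algebras. We give a short proof of the full theorem. One use of the relation $(uv)(vw)=q(v)\,uw$ shows that an algebra has at most one normalised Clifford presentation. This uniqueness gives injectivity. It also makes local presentations glue, which gives surjectivity. No inverse construction or multiplication table is needed.

## 1. The theorem and earlier proofs

Let $X$ be any scheme and $\mathcal O=\mathcal O_X$. A *rank 4 algebra* is an associative unital $\mathcal O$-algebra that is locally free of rank 4. A *form* is a quadratic map $q\colon V\to I$ from a rank 3 vector bundle to a line bundle, that is, a section of $\operatorname{Sym}^2(V^\vee)\otimes I$. Its even Clifford algebra, in the sense of Bichsel and Knus [BK], is written $C_0(q)$.

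A *similarity* $q\to q'$ is a pair of isomorphisms $g\colon V\to V'$ and $m\colon I\to I'$ with $q'g=mq$. The *twist* of $q$ by a line bundle $L$ is
$$q_L\colon V\otimes L\to I\otimes L^2,\qquad v\otimes\ell\mapsto q(v)\otimes\ell^2 .$$
Two forms are *equivalent* if one is similar to a twist of the other.

This is the relation of [B2], namely isometry after tensoring with a twisted discriminant bundle $(L,\ h\colon L^2\cong J,\ J)$. Indeed, $h$ gives a similarity from $q_L$ to that tensor product. Conversely, the component $m$ of a similarity $q_L\to q'$ can be absorbed into $h$ by taking $J=I^{-1}\otimes I'$.

In local coordinates write $q=\sum a_ix_i^2+\sum_{i<j}a_{ij}x_ix_j$. Following Kneser, $q$ is *semiregular* if its half-discriminant
$$d(q)=4a_1a_2a_3+a_{12}a_{13}a_{23}-a_1a_{23}^2-a_2a_{13}^2-a_3a_{12}^2$$
is a unit. The integer polynomial $2d$ is the determinant of the polar form, so $d(\lambda\, q\circ g)=\lambda^3\det(g)^2d(q)$ identically. Hence semiregularity is independent of coordinates, is preserved by equivalence, and can be tested on geometric fibres.

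**Theorem** (Venkata Balaji). *Let $X$ be any scheme.*

1. *Two forms are equivalent if and only if their even Clifford algebras are isomorphic.*
2. *Suppose a rank 4 algebra $A$ is isomorphic to the even Clifford algebra of a form Zariski-locally, or just étale-locally. Then $A\cong C_0(q)$ for a form $q$ on $X$ with values in $(\det A)^{-1}$.*
3. *A form $q$ is semiregular if and only if $C_0(q)$ is Azumaya, and every rank 4 Azumaya algebra arises in this way.*

In the notation of [B2], this says that $C_0$ induces bijections
$$\mathcal Q_3(X)/\text{T-Disc}(X)\xrightarrow{\sim}\mathcal{SPAZU}_4(X),\qquad
\mathcal Q_3^{sr}(X)/\text{T-Disc}(X)\xrightarrow{\sim}\mathcal{AZU}_4(X),$$
which is the main result of that paper [B2, Theorem 3.1]. There $\mathcal{SPAZU}_4(X)$ is defined as the set of classes of algebras satisfying the Zariski-local hypothesis in (2).

### Earlier proofs

The semiregular case with $I=\mathcal O$ is due to Knus [Kn, V.3]. The proof in [B2] quotes that case. It also uses the scheme of limits of Azumaya algebras from [B1], Bourbaki's tensor operations, explicit multiplication tables, and a multiplicative lifting of cocycles.

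The simplest earlier proof I know that covers all characteristics and all degenerate forms is Voight's [V1, §§1–3], which globalises work of Gross and Lucianovic [GL]. It is written over rings, with a remark on patching. It constructs an inverse to $C_0$ in four stages:

- equip the algebra with its standard involution;
- use the involution to prove that $x\wedge y\mapsto 1\wedge x\wedge y\wedge xy$ defines a quadratic map $\Lambda^2(A/\mathcal O)\to\Lambda^4A$;
- evaluate this map on the multiplication table of the general even Clifford algebra;
- check both composites, using canonical isomorphisms between iterated exterior powers.

The same inverse is used in [V2, Chapter 22] and [HTV, Appendix A]. Chan and Ingalls [CI] and Kuznetsov [Ku, §2.1] give other reconstructions, for nowhere vanishing forms over integral or reduced bases in characteristic different from 2.

### What is new

The contribution is the proof. It omits all four stages above, because a uniqueness statement (Lemma 1) turns out to suffice, and that statement follows from a single displayed equation. The same gluing argument, applied to $M_2$, proves Knus's theorem, so we do not quote it.

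The statement of Lemma 1 is implicit in earlier work. It can be deduced from the lifting theorem of [B2]. Its two conclusions correspond to the recovery of $q$ from the exterior form and to the normalisation of "good bases" in [GL, V1]. The normalisation $I=\det V$ in Step 2 is also known; see [GL], [CI, §2] and [Ku, §2].

The whole proof is in §3. Section 4, which is not needed for the Theorem, derives two further results of [B1, B2] by the same method.

## 2. Standard facts used

We use only the following facts.

**(F1) Definition and functoriality** [BK, §3]. The algebra $C_0(q)$ is generated by the image of a linear map $V\otimes V\otimes I^{-1}\to C_0(q)$, written $u\otimes v\otimes f\mapsto uvf$. It commutes with base change. A similarity $(g,m)$ induces an algebra isomorphism $C_0(g,m)$, given on generators by $g\otimes g\otimes(m^\vee)^{-1}$. For $I=\mathcal O$ it is the usual even Clifford algebra, so $vv=q(v)$ and
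$$(uv)(vw)=q(v)\,uw. \tag{$*$}$$

**(F2) The standard basis** [Kn, IV.1.5.1]. If $I=\mathcal O$ and $V$ has basis $e_1,e_2,e_3$, then $1,\ e_1e_2,\ e_2e_3,\ e_1e_3$ is a basis of $C_0(q)$. Hence, for every form, $uvf\mapsto (u\wedge v)\otimes f$ gives an identification
$$C_0(q)/\mathcal O=\Lambda^2V\otimes I^{-1}.$$

**(F3) Gluing of sections** [SGA1, VIII.1]. The sections of a vector bundle form a sheaf for the étale topology.

**(F4) Azumaya algebras** [Gr, Théorème 5.1]. For a rank 4 algebra, the following are equivalent: it is Azumaya; it is étale-locally isomorphic to $M_2(\mathcal O)$; all its geometric fibres are isomorphic to $M_2$.

## 3. Proof of the Theorem

### Step 1. Rigidity

**Lemma 1.** *Let $q,q'\colon V\to I$ be forms. Let $\varphi\colon C_0(q)\to C_0(q')$ be an algebra homomorphism that induces the identity of $\Lambda^2V\otimes I^{-1}$. Then $q=q'$ and $\varphi=\mathrm{id}$.*

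*Proof.* The claim is local, so let $I=\mathcal O$ and let $V$ have basis $e_1,e_2,e_3$. Write $uv$ for the generators of $C_0(q)$ and $u\cdot v$ for those of $C_0(q')$. By hypothesis $\varphi(uv)=u\cdot v+t(u,v)$ with $t(u,v)$ a scalar. Apply $\varphi$ to $(*)$ and reduce modulo $\mathcal O$:
$$q'(v)\,u\wedge w+t(u,v)\,v\wedge w+t(v,w)\,u\wedge v\;=\;q(v)\,u\wedge w .$$
If $u,v,w$ is a basis of $V$, then the three bivectors form a basis of $\Lambda^2V$. Therefore $q'(v)=q(v)$ and $t(u,v)=0$.

Taking $v=e_i$ and $v=e_i+e_j$ for $i\ne j$ gives $q=q'$. Taking $(u,v)=(e_i,e_j)$ shows that $\varphi$ fixes the basis in (F2). ∎

### Step 2. Normalisation

Twisting does not change $C_0$. Indeed, a local generator $\ell$ of $L$ gives a local similarity $q\to q_L$, by $v\mapsto v\otimes\ell$ on $V$ and $s\mapsto s\otimes\ell^2$ on $I$. The induced algebra isomorphism
$$uvf\mapsto(u\otimes\ell)(v\otimes\ell)(f\otimes\ell^{-2})$$
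does not depend on $\ell$, so it is defined globally. Thus equivalent forms have isomorphic even Clifford algebras.

Call a form *normalised* if $I=\det V$. Every form is equivalent to a normalised one, since for $L=I\otimes(\det V)^{-1}$ we have
$$\det(V\otimes L)\cong\det V\otimes L^3\cong I\otimes L^2 .$$
For a normalised form $q$, the perfect pairing $\Lambda^2V\times V\to\det V$ gives
$$C_0(q)/\mathcal O=\Lambda^2V\otimes(\det V)^{-1}=V^\vee .$$

An isomorphism $g\colon V\to V'$ carries $q$ to the normalised form $g_*q=\det(g)\circ q\circ g^{-1}$. The pairing is natural in $V$. Hence the isomorphism $C_0(g,\det g)\colon C_0(q)\to C_0(g_*q)$ induces $(g^\vee)^{-1}\colon V^\vee\to V'^\vee$ modulo $\mathcal O$.

### Step 3. Uniqueness and gluing

Let $A$ be any rank 4 algebra. Its unit is nonzero in every fibre, so $A/\mathcal O$ is a vector bundle of rank 3. Put $V_A=(A/\mathcal O)^\vee$.

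A *presentation* of $A$ is a pair $(q,\alpha)$, where $q$ is a normalised form on $V_A$ and $\alpha\colon C_0(q)\to A$ is an algebra isomorphism inducing the identity of $V_A^\vee=A/\mathcal O$. Presentations pull back along any morphism of schemes.

**Lemma 2.**

- (a) *$A$ has at most one presentation.*
- (b) *If $A\cong C_0(p)$ for a form $p$, then $A$ has a presentation $(q,\alpha)$ with $q$ equivalent to $p$.*
- (c) *If $A$ has a presentation étale-locally, then it has one on $X$.*

*Proof.* (a) Given presentations $(q,\alpha)$ and $(q',\alpha')$, apply Lemma 1 to $\alpha'^{-1}\alpha$.

(b) By Step 2 we may assume that $p$ is normalised, say on $V$. An algebra isomorphism $\beta\colon C_0(p)\to A$ induces an isomorphism $V^\vee\to V_A^\vee$ modulo $\mathcal O$. Write this isomorphism as $(g^\vee)^{-1}$ with $g\colon V\to V_A$. By Step 2, the pair $\bigl(g_*p,\ \beta\circ C_0(g,\det g)^{-1}\bigr)$ is a presentation.

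(c) Let $(q_i,\alpha_i)$ be presentations on the members $U_i$ of an étale cover. By (a), they agree on every $U_i\times_XU_j$. The $q_i$ are local sections of the vector bundle $\operatorname{Sym}^2(V_A^\vee)\otimes\det V_A$, which is already defined on $X$. By (F3) they glue to a form $q$.

The $\alpha_i$ are then local sections of the vector bundle $\mathcal Hom(C_0(q),A)$, so they glue to a linear map $\alpha$. It is an algebra isomorphism inducing the identity of $A/\mathcal O$, because this holds on the cover. ∎

**Proof of (1).** One direction was shown in Step 2. Conversely, suppose $C_0(p)\cong A\cong C_0(p')$. By (a) and (b), both $p$ and $p'$ are equivalent to the form in the unique presentation of $A$. ∎

**Proof of (2).** By (b), $A$ has presentations locally. By (c), it has one on $X$. Its form takes values in $\det V_A\cong(\det A)^{-1}$. ∎

### Step 4. Azumaya algebras

Let $q_0=x_1x_2+x_3^2$. It is semiregular, since $d(q_0)=-1$. In $C_0(q_0)$ put
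$$E=e_1e_3=-e_3e_1,\qquad F=e_3e_2=-e_2e_3 .$$
By $(*)$ we have $E^2=F^2=0$, $EF=e_1e_2$ and $FE=e_2e_1=1-EF$. So $EF,E,F,FE$ multiply as the matrix units $E_{11},E_{12},E_{21},E_{22}$. They form a basis by (F2). Hence
$$C_0(q_0)\cong M_2(\mathcal O).$$

**Proof of (3).** By (F4), a rank 4 Azumaya algebra is étale-locally isomorphic to $C_0(q_0)$. By (2), it is the even Clifford algebra of a form on $X$.

It remains to show that $q$ is semiregular if and only if $C_0(q)$ is Azumaya. Both conditions are tested on geometric fibres, so we work over an algebraically closed field $k$.

If $C_0(q)\cong M_2(k)$, then $q$ is equivalent to $q_0$ by (1), so $q$ is semiregular.

Conversely, let $q$ be semiregular, with polar form $b_q$. Choose $e_1\neq0$ with $q(e_1)=0$. If $b_q(e_1,-)$ were zero, then in a basis beginning with $e_1$ we would have $a_1=a_{12}=a_{13}=0$, and so $d(q)=0$. Hence there is $e_2$ with $b_q(e_1,e_2)=1$. Replacing $e_2$ by $e_2-q(e_2)e_1$, we may assume $q(e_2)=0$.

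Let $e_3$ span the orthogonal complement of this hyperbolic plane. Then $q=x_1x_2+cx_3^2$ with $c=-d(q)\ne0$. Rescaling $e_3$ gives $q=q_0$, so $C_0(q)\cong M_2(k)$. ∎

This completes the proof of the Theorem.

## 4. Two complements

### Similarities

For a form $q\colon V\to I$ put $N_q=\det V\otimes I^{-1}$. A similarity $(g,m)\colon q\to q'$ induces an isomorphism $\nu=\det g\otimes(m^\vee)^{-1}\colon N_q\to N_{q'}$.

**Corollary 3.** *The map $(g,m)\mapsto(C_0(g,m),\nu)$ is a bijection*
$$\operatorname{Sim}(q,q')\xrightarrow{\sim}\operatorname{Isom}_{\rm alg}\bigl(C_0(q),C_0(q')\bigr)\times\operatorname{Isom}(N_q,N_{q'}).$$
*In particular, $\mathrm{GO}(q)\cong\operatorname{Aut}(C_0(q))\times\Gamma(X,\mathcal O^\times)$ as groups.*

*Proof.* The map is compatible with composition and comes from a map of sheaves. We may therefore assume all bundles are trivial. Use the basis $e_2\wedge e_3,\ e_3\wedge e_1,\ e_1\wedge e_2$ of $\Lambda^2V$.

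A pair $(g,m)\in\mathrm{GL}_3\times\mathbb G_m$ gives $\nu=\det(g)/m$, and it acts on $\Lambda^2V\otimes I^{-1}$ by $h=m^{-1}\Lambda^2g=\nu\,g^{-\mathsf T}$. The map $(g,m)\mapsto(h,\nu)$ is a bijection of $\mathrm{GL}_3\times\mathbb G_m$, with inverse
$$g=\nu\,h^{-\mathsf T},\qquad m=\nu^2/\det h .$$

Given $(\varphi,\nu)$, let $h$ be the map that $\varphi$ induces modulo $\mathcal O$. These formulas give the only possible preimage $(g,m)$. It is a similarity from $q$ to $q''=mqg^{-1}$. Lemma 1, applied to $\varphi\circ C_0(g,m)^{-1}\colon C_0(q'')\to C_0(q')$, gives $q''=q'$ and $\varphi=C_0(g,m)$. ∎

Now suppose $V=V'$ and $I=I'$, and put $\delta=\det h$. The lifts of $\varphi$ are indexed by the units $\nu$, and they satisfy $m=\nu^2/\delta$ and $\det g=\nu^3/\delta$. This recovers the lifting statements of [B2, Theorem 3.4]:

- $\varphi$ lifts to an isometry exactly when $\delta$ is a square.
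- $\varphi$ lifts to an isometry of determinant 1 exactly when $\delta=1$, and that lift is unique.
- For each integer $n$, the choice $\nu=\delta^{n+1}$ is a multiplicative lifting with multiplier $\delta^{2n+1}$.

### Limits of Azumaya algebras

By [B1], the algebras in part (2) are also the schematic limits of Azumaya algebras. We reprove this, so that the Theorem is established here under either description of $\mathcal{SPAZU}_4(X)$.

Let $W$ be a rank 4 vector bundle with a nowhere vanishing section $1$. Let $\mathrm{Alg}$ be the $X$-scheme of bilinear multiplications on $W$, that is, the total space of $\mathcal Hom(W\otimes W,W)$.

**Corollary 4.** *The locally even Clifford structures on $W$ with unit $1$ are represented by a closed subscheme $Z\subset\mathrm{Alg}$. Locally on $X$, it is isomorphic to $\mathbb A^9_X$. It is the schematic closure of the scheme of Azumaya structures with unit $1$.*

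*Proof.* The claims are local on $X$. So let $X$ be affine and $W=\mathcal O\cdot 1\oplus\Lambda^2V$, where $V=\mathcal O^3$ and we identify $\Lambda^2V=V^\vee$.

Let $T$ be an $X$-scheme. By Lemma 2, a locally even Clifford structure on $W_T$ is the same as a pair $(q,\alpha)$ of the following kind: $q\colon V_T\to\mathcal O_T$ is a form, and $\alpha\colon C_0(q)\to W_T$ is a linear map that preserves $1$ and induces the identity of $\Lambda^2V_T$. Such an $\alpha$ is bijective, and the multiplication is transported along it.

By (F2), these pairs have nine free parameters: the six coefficients of $q$ and the scalar parts of $\alpha(e_ie_j)$ for $i<j$. So the functor is represented by $Z=\mathbb A^9_X$.

Write $\alpha(uv)=u\wedge v+b(u,v)$. Then $b$ is bilinear and $b(v,v)=q(v)$, so the functions $b(e_i,e_j)$ generate the coordinate ring of $Z$ over $X$. Relation $(*)$ gives, in $W_T$,
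$$(u\wedge v)(v\wedge w)\equiv b(v,v)\,u\wedge w-b(u,v)\,v\wedge w-b(v,w)\,u\wedge v\pmod{\mathcal O_T}.$$
Letting $(u,v,w)$ run through the permutations of $(e_1,e_2,e_3)$ shows that every $b(e_i,e_j)$ is a structure constant up to sign. Thus $Z\to\mathrm{Alg}$ is surjective on coordinate rings, so it is a closed immersion.

By part (3) of the Theorem, the Azumaya structures form the open subscheme of $Z$ where $d(q)$ is invertible. In a lexicographic order with $a_{12}$ first, the leading term of $d$ is $-a_3a_{12}^2$. Its coefficient is a unit, so $d$ is a nonzerodivisor over every base ring. This open subscheme is therefore schematically dense in $Z$. ∎

## References

- **[B1]** T. E. Venkata Balaji, *Limits of rank 4 Azumaya algebras and applications to desingularization*, Proc. Indian Acad. Sci. Math. Sci. 112 (2002).
- **[B2]** T. E. Venkata Balaji, *Line-bundle-valued ternary quadratic bundles over schemes*, arXiv:math/0506146. Numbering follows the version dated July 2005.
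- **[BK]** W. Bichsel and M.-A. Knus, *Quadratic forms with values in line bundles*, Contemp. Math. 155 (1994).
- **[CI]** D. Chan and C. Ingalls, *Conic bundles and Clifford algebras*, arXiv:1101.1705.
- **[GL]** B. H. Gross and M. Lucianovic, *On cubic rings and quaternion rings*, J. Number Theory 129 (2009).
- **[Gr]** A. Grothendieck, *Le groupe de Brauer I*, Séminaire Bourbaki, exposé 290 (1965).
- **[HTV]** J. Hein, G. Tornaría and J. Voight, *Computing Hilbert modular forms as orthogonal modular forms*, arXiv:2506.21981.
- **[Kn]** M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Grundlehren 294, Springer, 1991.
- **[Ku]** A. Kuznetsov, *Spinor modifications of conic bundles and derived categories of 1-nodal Fano threefolds*, arXiv:2502.02082.
- **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
- **[V1]** J. Voight, *Characterizing quaternion rings over an arbitrary base*, J. reine angew. Math. 657 (2011); arXiv:0904.4310.
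- **[V2]** J. Voight, *Quaternion Algebras*, Graduate Texts in Math. 288, Springer, 2021.
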